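# Infinitely many knots with the same integer surgery: a proof by hand

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luecke and Osoinach proved that for every integer $n$ there is an infinite family of hyperbolic knots with the same $n$-surgery, with strictly increasing volumes and, for $n\neq0$, with bridge numbers tending to infinity. We give a proof that treats all $n$ at once. It needs no computer, no theorems on exceptional Dehn fillings, and no thin position.

## 1. Introduction

Write $K(n)$ for the $n$-surgery on a knot $K\subset S^3$.

**Theorem 1.** *There is a link $\mathcal L=k\cup l_1\cup l_2\cup l_3$ in $S^3$ with the following properties. For all integers $m,n$, surgery on $l_1,l_2,l_3$ with coefficients $-1/m,\ 1/m,\ -1/n$ gives $S^3$, and turns $k$ into a knot $k_n^m$. The oriented manifold $k_n^m(n)$ does not depend on $m$. Moreover:*

1. *For fixed $n\ne0$, the bridge number of $k_n^m$ tends to infinity with $m$.*
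2. *For every $n$ there is $M_n>0$ such that, if $m_2>m_1>M_n$, then $k_n^{m_1}$ and $k_n^{m_2}$ are hyperbolic and $k_n^{m_2}$ has the larger volume.*

*In particular, for each $n$ the family $\{k_n^m\}$ contains infinitely many different knots.*

### Previous work

Osoinach [Os] introduced twisting along an annulus and found infinitely many knots with the same $0$-surgery. Teragaito [Te] did the same for slope $4$. Theorem 1 is due to Luecke and Osoinach [LO], and answers Problem 3.6(D) on Kirby's list. It was published in [AJLO, §2]. A second family, due to Abe and Jong [AJLO, §3], even has a common $n$-trace. For $n\neq0$ its members are distinguished by Alexander polynomials, which gives neither (1) nor (2).

The proof in [LO] is the only proof of the full statement that I know. It rests on three substantial inputs:

- eight computer-certified hyperbolic structures;
- theorems of Gordon and Gordon–Wu on distances between exceptional fillings, with a separate argument for $n=-2$, where the relevant link is not hyperbolic;
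- the bridge number theorem of Baker, Gordon and Luecke [BGL], which is proved with thin position and graphs of intersection.

### What is new

We remove all three inputs.

- We choose the link so that two cuts reduce hyperbolicity, for every $n$, to the inspection of two words in a free group (§4).
- We prove directly that a hyperbolic knot whose complement contains two linked thick tubes has large bridge number (§5). Parts (1) and (2) then both follow from hyperbolic Dehn filling.

The link in [LO] is given by a figure. Ours is given in coordinates, and is not claimed to be isotopic to theirs. The surgery coefficients and all the conclusions are the same. Our bridge number argument also applies to their link (§6).

The punctured Klein bottle and the argument of §3 come from [LO]. Section 5 is inspired by the bounded-area sweepouts of Bachman, Cooper and White [BCW], by the principle of Otal, Souto and Breslin that short geodesics are unknotted and unlinked (see [Br]), and by Pardon's sweepout argument [Pa]. We use none of their results.

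### Tools

Besides elementary 3-manifold topology [Ha], we use four classical facts. The original proof also depends on the first two.

**(H)** [Th2] If a link exterior is irreducible and not Seifert fibred, and every incompressible torus in it is boundary parallel, then its interior is hyperbolic of finite volume.

**(F)** [Th1], [NZ, Theorem 1A] Fill some cusps of a finite-volume hyperbolic manifold $X$ along slopes $(p_i,q_i)$. As all $p_i^2+q_i^2\to\infty$, the result is eventually hyperbolic, and the cores of the fillings are geodesics with lengths tending to $0$. For fixed positive definite quadratic forms $\Phi_i$, its volume is
$$\operatorname{vol}X-\pi^2\sum_i\frac1{\Phi_i(p_i,q_i)}+O\Big(\sum_i\frac1{p_i^4+q_i^4}\Big).$$

**(M)** (Margulis; see [Me]) For each $R$ there is $\varepsilon>0$ such that, in a complete orientable hyperbolic 3-manifold, the primitive closed geodesics shorter than $\varepsilon$ have disjoint embedded tubes of radius $R$.

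**(N)** (Nielsen; see [CMZ]) A cyclically reduced word that is part of a basis of the free group $F(x,y)$ does not contain both $y$ and $y^{-1}$.

## 2. The link

**The annulus.** Write $S^3=V\cup U$ as a union of two solid tori, and let $l_3$ be the core of $U$. Identify $\partial V$ with $\mathbb R^2/(8\mathbb Z\times5\mathbb Z)$, with coordinates $(p,q)$, so that horizontal circles are meridians of $V$ and vertical circles are meridians of $U$.

Let $l_1=\{p=0\}$ and $l_2=\{p=4\}$, both oriented upward. They bound the annulus $A=(\text{diameter})\times S^1\subset V$, which gives each of them the zero framing.

**The Klein bottle.** Let $\gamma_0$ be the polygonal arc with successive vertices
$$(1,2),\ (-2,2),\ (-2,4),\ (5,4),\ (5,1),\ (10,1),\ (10,3),\ (7,3).$$

```
         l1          l2          l1
         :           :           :
   +----------->--------+        :
   |     :           :  |     o--------+
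   +--------o        :  |        :     |
         :           :  +--------------+
         :           :           :
        p=0         p=4         p=8
```

The translates $\gamma_j=\gamma_0+(8j,0)$ are disjoint, so $\gamma_0$ embeds in $\partial V$. Push its interior slightly into $U$ to get an arc $\gamma$. Extend the ends of $\gamma$ radially in $V$ until they reach $A$. They arrive from opposite sides.

Tubing $A$ along the extended arc therefore gives a Klein bottle with two holes, $Q$. It misses $l_3$ and has boundary $l_1\cup l_2$. Let $D$ be the disc spanning the middle of the tube.

**The knot.** Cutting $Q$ along $\partial D$ gives a cylinder with two holes, and $Q$ is recovered by gluing the ends by a reflection. So we can write
$$Q=\widehat Q/\langle g\rangle,\qquad g(u,\theta)=(u+1,-\theta).$$
Here $\widehat Q$ is the cylinder $\mathbb R\times(\mathbb R/2\pi\mathbb Z)$ with small round holes at $(j,0)$ and $(j,\pi)$ for all $j\in\mathbb Z$. The circle $u=\frac12$ projects to $\partial D$, and the holes $(0,0)$ and $(0,\pi)$ give $l_1$ and $l_2$. Fix any such identification.

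Put $w=u-\frac52\cos\theta$. Then $w\circ g=w+1$, so the curve $w=0$ projects to a simple closed curve in $Q$. This curve is $k$. Cutting $Q$ along $k$ gives the four-holed sphere
$$P=\{0\le w\le1\}\subset\widehat Q .$$
It is a cylinder containing exactly the two holes $(3,0)$ and $(-2,\pi)$.

## 3. The surgeries

Let $\mu_i$ be the meridian of $l_i$. Let $\lambda_i$ be the longitude given by $A$, which is also the one given by $Q$. Let $\sigma$ be the longitude of $k$ given by $Q$. We regard $P$ as properly embedded in the exterior of $\mathcal L$. With suitable orientations of $P$ and $k$,
$$\partial P=\lambda_1+\lambda_2-2\sigma. \tag{$*$}$$

To check the signs, note that the region $|u|\le\frac12$ is a copy of $A$ minus two discs, so it induces antiparallel orientations on $l_1,l_2$. The holes of $P$ are $g^3(0,0)$ and $g^{-2}(0,\pi)$, and $g$ reverses orientation. So $P$ induces parallel orientations on $l_1,l_2$. The two ends of $P$ are identified by a map reversing $\theta$, so they induce the same orientation on $k$.

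**Proposition 2.** *The surgery in Theorem 1 gives $S^3$. In it, the cores $l_1^*,l_2^*$ of the solid tori replacing $l_1,l_2$ have linking number $n$. The oriented manifold $k_n^m(n)$ does not depend on $m$.*

*Proof.* Suppose a properly embedded annulus in an oriented 3-manifold has boundary $\lambda_1\cup\lambda_2$. The Dehn twist along it fixes the $\lambda_i$ and twists the two boundary tori in opposite senses. So a power of it carries $(\mu_1,\mu_2)$ to $(\mu_1-m\lambda_1,\ \mu_2+m\lambda_2)$. Hence the fillings along these pairs of slopes give the same oriented manifold for all $m$. We use this observation twice.

Surgery on $l_3$ gives $S^3$ and puts $n$ right-handed full twists into $A$. Apply the observation to $A$. It shows that the further surgery on $l_1,l_2$ again gives $S^3$, and that $\operatorname{lk}(\lambda_i,l_j^*)=n$ for all $i,j\in\{1,2\}$.

The surface $P$ misses $l_1^*$, $l_2^*$ and $k$, so $\partial P$ has linking number zero with each. By $(*)$, linking with $l_j^*$ gives $\operatorname{lk}(k,l_j^*)=n$. Linking with $k$ then gives $\operatorname{lk}(\sigma,k)=n$. Thus $\sigma$ is the slope $n$ on $k_n^m$.

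Now perform the surgeries in the other order. After $\sigma$-surgery on $k$, the surface $P$ caps off to an annulus with boundary $\lambda_1\cup\lambda_2$. The observation gives $k_n^m(n)\cong k_n^0(n)$. ∎

## 4. Hyperbolicity

Fix $n$, perform the surgery on $l_3$, and let $X$ be the exterior of $k\cup l_1\cup l_2$.

**Proposition 3.** *The interior of $X$ is hyperbolic, for every $n$.*

We cut $X$ twice. Cutting along $P$ gives the exterior $Z$ of $Q$. Its boundary consists of two copies $P_\pm$ of $P$ and four annuli from $\partial X$. We write $l_1,l_2$ for the cores of the two annuli that run along those components. The complement of these two annuli in $\partial Z$ is the orientation double cover $\widetilde Q=\widehat Q/\langle g^2\rangle$.

The disc $D$ gives a properly embedded disc in $Z$, still called $D$, with boundary in $\widetilde Q$. The preimage of this boundary cuts $\widehat Q$ into strips $a<u<a+2$.

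Cutting $Z$ along $D$ gives the exterior $W$ of $Q\cup D$. The union of $A$ and the solid tube collapses onto $Q\cup D$ from the two end discs of the tube. So $W$ is also the exterior of $V\cup\gamma$. Let $\Sigma$ be $\partial W$ minus the annuli along $l_1,l_2$. It contains the two copies $D_0,D_1$ of $D$.

**Lemma 4.** *$W$ and $Z$ are handlebodies, and $\Sigma$ is incompressible in $W$. In $\pi_1Z$, the curves $l_1,l_2$ are nontrivial, neither is a proper power, and $l_1$ is not conjugate to $l_2^{\pm1}$.*

*Proof.* Surgery on $l_3$ turns $U$ into a solid torus $U_n$. Its fundamental group, based at $(0,0)$, is generated by the horizontal circle $x=\{q=0\}$. A vertical circle represents $x^e$, where $e=\pm n$.

The manifold $W$ is the exterior of $\gamma$ in $U_n$. Cutting it along the disc $\Delta$ between $\gamma$ and $\gamma_0$ leaves a solid torus. So $W$ is a handlebody with $\pi_1W=F(x,y)$, where $y$ is a meridian of $\gamma$. Hence $Z$ is a handlebody with $\pi_1Z=F(x,y)*\mathbb Z$.

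To read the word of a loop, lift it to the universal cover of $U_n$. Record $y_j^{\pm1}$, where $y_j=x^jyx^{-j}$, whenever it crosses the lift of $\Delta$ along $\gamma_j$. Then append the power of $x$ given by its endpoint. Going upward, $l_1$ crosses $\gamma_{-1},\gamma_0,\gamma_{-1},\gamma_0$ with signs $+,-,-,+$, while $l_2$ crosses only $\gamma_0$. Up to conjugacy,
$$l_1=y_{-1}y_0^{-1}y_{-1}^{-1}y_0\,x^e\ \sim\ y\,x\,y^{-1}x^{-1}y^{-1}x\,y\,x^{e-1},\qquad l_2=y\,x^e .$$

For every $e$, these words in $x,y$ are cyclically reduced. Their cyclic sequences of $y$-exponents are $(+,-,-,+)$ and $(+)$. Neither is a repetition of a shorter sequence, and their lengths differ. This proves the claims about $\pi_1Z$.

A compressing disc for $\Sigma$ would cut $W$ into one or two solid tori, one of them containing $l_1$. Then $l_1$ would be conjugate to a power of a basis element. Its word contains both $y$ and $y^{-1}$, contradicting (N). ∎

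**Lemma 5.** *Suppose a simple closed curve $\beta\subset P_\pm$ can be isotoped in $\widetilde Q$ off $\partial D$. Then it bounds a disc in $P_\pm$, or is parallel to $l_1$ or $l_2$.*

*Proof.* Lift $\beta$ and the isotopy to $\widehat Q$. After applying a power of $g$, we have a curve $\beta\subset P$ that is isotopic to a curve $\beta'$ in a strip $a<u<a+2$. The two curves separate the holes in the same way.

Suppose $\beta$ goes around the cylinder. Then the hole $(2,0)$, where $w<0$, is on its left, and the hole $(-1,\pi)$, where $w>1$, is on its right. For $\beta'$ this requires both $2<a+2$ and $-1>a$, which is impossible.

So $\beta$ bounds a disc with some holes of $P$ in it. These holes lie in the strip. The holes $(3,0)$ and $(-2,\pi)$ cannot both do so, so $\beta$ encloses at most one hole. ∎

**Lemma 6.** *Let $B\subset Z$ be a properly embedded surface of one of these kinds:*

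*(a) a disc with boundary in $\widetilde Q$;*

*(b) an incompressible annulus, not boundary parallel, with boundary in $P_+\cup P_-$.*

*Then $B$ can be isotoped off $D$, keeping its boundary in $\widetilde Q$.*

*Proof.* Minimize $|\partial B\cap\partial D|$, so that these curves form no bigon in $\widetilde Q$. Remove the circles of $B\cap D$ by the usual innermost disc argument.

We first show that no arc of $B\cap D$ cuts a disc off $B$. An outermost such disc would lie in $W$ with boundary in $\Sigma$. That boundary bounds a disc in $\Sigma$, by Lemma 4. So an arc of $\partial B$ with both ends on, say, $D_0$ cuts a disc $E$ off $\Sigma-\operatorname{int}D_0$. As there is no bigon, $E$ contains $D_1$.

The arcs of $\partial B$ have equally many ends on $D_0$ and $D_1$. So some arc has both ends on $D_1$. It lies in the annulus $E-\operatorname{int}D_1$ and therefore forms a bigon. This contradiction proves the assertion, and with it case (a).

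In case (b), suppose $B$ still meets $D$. All the intersection arcs join the two boundary curves of $B$. Boundary compress $B$ along an outermost disc of $D$. The result is a disc $B'$, disjoint from $B$, with boundary in $\widetilde Q$. It is essential, because $B$ is incompressible and not boundary parallel.

By (a), we can isotope $B\cup B'$ so that $B'$ misses $D$. Then $B'$ is parallel in $W$ to a disc in $\Sigma$. Since $B'$ is essential in $Z$, that disc contains at least one of $D_0,D_1$.

If it contains exactly one, then $B'$ is parallel to $D$, so $B$ can be isotoped off $D$.

If it contains both, then $B'$ cuts off from $Z$ a solid torus with meridian disc $D$. Each curve of $\partial B$ lifts to a closed curve in $\widehat Q$, because $P_\pm$ lift. So it has algebraic intersection number zero with $D$. The incompressible annulus $B$ therefore cannot lie in this solid torus, and so it misses $D$. ∎

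*Proof of Proposition 3.* By Lemmas 5 and 6, the boundary of a compressing disc for $P_\pm$ in $Z$ would be parallel to some $l_i$. This contradicts Lemma 4. So $P$ is incompressible. Since $Z$ is irreducible, so is $X$.

Next, **every incompressible annulus $B\subset Z$ with boundary in $P_+\cup P_-$ is boundary parallel.** Suppose $B$ is not. By Lemmas 5 and 6, each of its boundary curves is parallel to $l_1$ or $l_2$. By Lemma 4 both are parallel to the same $l_i$, so they cobound an annulus in $\partial Z$. This annulus and $B$ bound a region of $Z$ with torus boundary and free fundamental group, which is a solid torus. As $l_i$ is nontrivial and not a proper power, $B$ runs once along this solid torus. So $B$ is boundary parallel after all.

Now let $T\subset X$ be an incompressible torus meeting $P$ minimally. It does meet $P$, because $Z$ is a handlebody. So it is cut into incompressible annuli, each parallel to an annulus in $\partial Z$. By minimality, each of the latter contains one of the four annuli from $\partial X$. It contains only one, since no two of the four are parallel in $\partial Z$. Thus $T$ can be isotoped into a collar of $\partial X$, and is boundary parallel.

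Finally, suppose $X$ is Seifert fibred. Then the incompressible surface $P$, having negative Euler characteristic, can be made horizontal [Ha, §1.2]. So $Z=P\times I$. An essential nonperipheral curve of $P$ then gives an incompressible annulus that is not boundary parallel, a contradiction. Now apply (H). ∎

## 5. Linked tubes force large bridge number

**Proposition 7.** *There is a universal constant $C$ with the following property. Let $K\subset S^3$ be a hyperbolic knot of bridge number $b$. Suppose two closed geodesics in $S^3-K$ have nonzero linking number and disjoint embedded tubes of radius $R$. Then $\cosh R\le1+Cb$.*

*Proof.* **Step 1: a sweepout of small area.** Draw $K$ in the cubic lattice as the plat closure of a vertical braid on $2b$ strands. Place the strands in a row, and make the crossings one at a time using an adjacent row. Scale by $3$, so that the unit cubes meeting $K$ form a regular neighbourhood $\nu$ of $K$. Then $\nu$ lies inside a box $\Omega\times[0,L]$, where the rectangle $\Omega$ consists of $O(b)$ unit squares.

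Regard $S^3$ as the double of this box, with height function $h:S^3\to[0,L]$. Divide each cube into six tetrahedra in the standard way. After an isotopy of the hyperbolic metric, $\nu-K$ is a horoball neighbourhood of the cusp, disjoint from the two tubes.

Straighten each tetrahedron outside $\nu$. That is, lift its vertices to points $v_i$ in the hyperboloid model of $\mathbb H^3$, and send the point with barycentric coordinates $(t_i)$ to the normalization of $\sum t_iv_i$. These maps agree on faces and are homotopic to the inclusion along geodesics. Horoballs are convex, so the homotopy keeps $\partial\nu$ in $\nu$. It therefore extends over $\nu$ with values in $\nu$. We obtain a map $f:S^3\to S^3$ homotopic to the identity.

Let $S$ be the double of $\Omega$, a sphere, and let $f_t:S\to S^3$ be the restriction of $f$ to height $t$. (For $t=0,L$ the level is a disc, onto which we fold $S$.) Each level lies in one layer of cubes. So $S$ is tiled by at most $Cb$ triangles and quadrilaterals, for a universal $C$.

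Straightening is projective. Hence each tile not contained in $\nu$ maps to a geodesic triangle or quadrilateral, possibly degenerate, of area at most $2\pi$. Therefore the area of $f_t$ in the tubes, counted with multiplicity, is at most $2\pi Cb$.

Suppose the proposition fails, and choose $R_0\in(0,R)$ with $\cosh R_0>1+Cb$. We will show that $f$ has degree zero.

**Step 2: each level meets the tori trivially.** Let $\rho$ be the distance to the union of the two geodesics. For $R_0<r<R$, the set $N_r=\{\rho\le r\}$ is a pair of solid tori. Fix $t$. For almost every such $r$, the map $f_t$ is transverse to $\partial N_r$ on all tiles, edges and vertices. Then $f_t^{-1}(\partial N_r)$ is a finite union of disjoint circles. We claim that each maps to zero in $H_1(\partial N_r)$.

If not, take a circle that is innermost in $S$ among those with nonzero class. Let $G$ be the piece of $S$, cut along all the circles, that lies just inside it. The other boundary circles of $G$ have class zero. So $f_t(\partial G)$ represents a nonzero class on one of the two tori.

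The linking number is nonzero, so the first homology of each torus injects into that of $S^3-\operatorname{int}N_r$. Hence $G$ maps into one of the solid tori, and $f_t(\partial G)$ represents $j$ meridians with $j\ne0$.

In cylindrical coordinates the metric on the tube is $d\rho^2+\sinh^2\!\rho\,d\varphi^2+\cosh^2\!\rho\,dz^2$. The form $\eta=(\cosh\rho-1)\,d\varphi$ is smooth on the tube, its restriction to $\partial N_r$ is closed, and $d\eta$ has norm $1$. By Stokes' theorem,
$$\operatorname{area}(f_t|_G)\ \ge\ \Big|\int_{\partial G}f_t^*\eta\Big|\ =\ 2\pi|j|(\cosh r-1)\ >\ 2\pi Cb .$$
This contradicts Step 1 and proves the claim.

**Step 3: the degree is zero.** Let $Y'$ be the shell $\{R_0<\rho<R\}$ in the first tube. It is homotopy equivalent to a torus. Let $Y=\{r_1\le\rho\le r_2\}\subset Y'$ be a smaller closed shell, and put $F=f^{-1}(Y)$.

For each $t$, enlarge $Y$ slightly to a shell whose two radii are as in Step 2. Its preimage under $f_t$ is a subsurface of the sphere $S$, so its first homology is generated by its boundary circles. By Step 2, the map from this subsurface to $Y'$ is zero on $H_1$, and hence null-homotopic.

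Thus $f:F\to Y'$ is null-homotopic on each compact level $F\cap h^{-1}(t)$. As $Y'$ is a manifold, it is also null-homotopic on a neighbourhood of that level. By compactness, we can cover $[0,L]$ by relatively open intervals $J_1,\dots,J_s$, with only consecutive ones meeting, so that $f$ is null-homotopic on each $F\cap h^{-1}(J_i)$.

Grouping the even and the odd intervals writes $F=F_0\cup F_1$, with $F_0,F_1$ open in $F$ and $f$ null-homotopic on each. The generator of $H^2(Y')$ is a product of two classes of degree one. Their pullbacks come from $H^1(F,F_0)$ and $H^1(F,F_1)$, so their product comes from $H^2(F,F)=0$. Hence $f^*:H^2(Y)\to H^2(F)$ is zero.

Cover $S^3$ by the open tube of radius $r_2$ about the first geodesic and the complement of the closed tube of radius $r_1$. Both sets have $H^3=0$, so the Mayer–Vietoris map $H^2(\operatorname{int}Y)\to H^3(S^3)$ is onto. By naturality, $f^*$ is zero on $H^3(S^3)$. But $f$ is homotopic to the identity, a contradiction. ∎

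## 6. Proof of Theorem 1

Proposition 2 gives the statements about surgery. Fix $n$. The exterior of $k_n^m$ is obtained from $X$ by filling along $\mu_1-m\lambda_1$ and $\mu_2+m\lambda_2$. By Proposition 3 and (F), the knot $k_n^m$ is hyperbolic for large $m$. Expanding the formula in (F) gives
$$\operatorname{vol}(k_n^m)=\operatorname{vol}X-c\,m^{-2}+c'm^{-3}+O(m^{-4}),\qquad c>0 .$$
Hence $\operatorname{vol}(k_n^{m+1})-\operatorname{vol}(k_n^m)=2c\,m^{-3}+O(m^{-4})$, which is positive for large $m$. This proves (2). Volume is a knot invariant, so the family is infinite.

By (F) and (M), the cores $l_1^*,l_2^*$ are geodesics with disjoint embedded tubes whose radii tend to infinity with $m$. Their linking number is $n$, by Proposition 2. For $n\ne0$, Proposition 7 gives (1). ∎

**Remark.** Proposition 7 also replaces [BGL] for the original link of [LO], given the hyperbolic structures certified there. For $n\ne0,-2$ the last paragraph applies verbatim. For $n=-2$, their knots are long fillings on a hyperbolic link in which $l_1$ is replaced by its companion $l_1'$. The curve $l_1^*$ lies in the solid torus that replaces $l_1'$. So the core of that solid torus also has nonzero linking number with $l_2^*$, and Proposition 7 applies.
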